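\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\renewcommand{\labelenumi}{\textup{(\arabic{enumi})}}

\newcommand{\eps}{\epsilon}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hC}{\widehat C}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\crys}{\mathrm{crys}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{char}

\begin{document}
\title{Tangent lifting and differential ideals}
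\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the smoothness criteria of Ekedahl and Shepherd-Barron
for a functor with the tangent lifting property or its divided power variant.
The power series that vanish at all the divided power points of a hull form an
ideal stable under partial differentiation, and Taylor's formula determines this
ideal. No divided power envelopes, foliations or group actions are needed. The
same argument proves their unobstructedness theorem for Calabi-Yau varieties,
with no bound on the ramification of the given lifting.
\end{abstract}

Throughout, $\Lambda$ is a complete noetherian local ring and $k$ is its residue
field. The Artin local $\Lambda$-algebras with residue field $k$ form a category
$C_\Lambda$, and the complete noetherian ones a category $\hC_\Lambda$. Let $F$
be a functor from $C_\Lambda$ to sets, with $F(k)$ a point, that has a hull
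$R\in\hC_\Lambda$ in the sense of \cite{Schl}. Thus there is a map
$\xi\colon h_R=\Hom_\Lambda(R,-)\to F$ that is bijective on $k[\eps]$, where
$\eps^2=0$, and is smooth: $h_R(B)\to h_R(A)\times_{F(A)}F(B)$ is onto whenever
$B\to A$ is.

When $\Lambda=k$ has characteristic zero, the $T^1$-lifting theorem of Ran
\cite{Ran}, Kawamata \cite{Kaw} and Fantechi and Manetti \cite{FM} is a
criterion for $R$ to be smooth. Ekedahl and Shepherd-Barron \cite{ESB} found
another, which applies in mixed characteristic as well. They say that $F$ has
the \emph{tangent lifting property} if
\[
F(A[\eps])\longrightarrow F(A)\times F(k[\eps])
\]
is onto for every $A\in C_\Lambda$. It has the \emph{divided power tangent
lifting property} if this map is onto for every \emph{DP algebra}, that is, every
$A\in C_\Lambda$ whose maximal ideal admits divided powers. In this article we
prove their criteria by one elementary argument. The lettering of the theorems
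is theirs.

\begin{notation}
We call $R$ \emph{smooth} if it is a power series ring over $\Lambda$. Torsion
means $\mathbb Z$-torsion, and $d$ is the dimension of
$\fm_R/(\fm_R^2+\fm_\Lambda R)$. For $\Lambda_1\in\hC_\Lambda$ we put
$F(\Lambda_1)=\varprojlim F(\Lambda_1/\fm_{\Lambda_1}^N)$.

The map $\Lambda\to\Lambda_1$ is \emph{slightly ramified} if each non-zero
element of $\Lambda$ stays non-zero in some DP algebra that receives a
$\Lambda$-algebra map from $\Lambda_1$. (In \cite{ESB} this is expressed as the
injectivity of the map from $\Lambda$ to an inverse limit of such algebras.) One
may also fix divided powers on an ideal of $\Lambda$ and require all DP algebras
to be compatible with them; the proofs are unchanged.

In characteristic $p$, the $p$'th powers of the elements of an ideal $\fm$
generate an ideal $\fm^{(p)}$. We call $R$ \emph{height $1$ smooth} if
$R/\fm_R^{(p)}\cong\Lambda[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p)$ as a
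$\Lambda$-algebra.
\end{notation}

\begin{Theorem}\label{A}
Let $F$ have the tangent lifting property.
\begin{enumerate}
\item If $\Q\subset\Lambda$, then $R\cong(\Lambda/I)[[x_1,\dots,x_d]]$ with
$I=\ker(\Lambda\to R)$. So $R$ is smooth exactly when $\Lambda\to R$ is
injective, and in particular when $\Lambda=k$.
\item If $\Lambda=k$ has characteristic $p>0$, then $R$ is the quotient of
$k[[x_1,\dots,x_d]]$ by finitely many series $g_i(x_1^p,\dots,x_d^p)$ without
constant term. If moreover $k$ is perfect and $\Spec R$ is generically reduced,
then $R$ is smooth.
\item If $\Lambda$ is torsion free and $F(\Lambda_1)\ne\emptyset$ for some
injective map $\Lambda\to\Lambda_1$ in $\hC_\Lambda$, then $R$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{B}
Let $F$ have the divided power tangent lifting property.
\begin{enumerate}
\item Suppose that $p\Lambda=0$, and let $I$ consist of the elements of
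$\Lambda$ that vanish in every DP algebra $A$ with $F(A)\neq\emptyset$. Then
\[
R/(IR+\fm_R^{(p)})\cong(\Lambda/I)[x_1,\dots,x_d]/(x_1^p,\dots,x_d^p).
\]
So $R$ is height $1$ smooth if $I=0$. This holds when $\Lambda=k$, and more
generally when $F(\Lambda_1)\ne\emptyset$ for some slightly ramified
$\Lambda\to\Lambda_1$.
\item If $\Lambda$ is torsion free and $F(\Lambda_1)\ne\emptyset$ for some
slightly ramified map $\Lambda\to\Lambda_1$ in $\hC_\Lambda$, then $R$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{remark}
In the arXiv version of \cite{ESB}, to which our references are made, the first
parts of both theorems are stated without the ideal $I$. It cannot be omitted.
If $\Lambda=k[t]/(t^2)$ and $R=k$, then $h_R$ has the tangent lifting property,
but $R$ is neither smooth nor height $1$ smooth over $\Lambda$. In A(1) the
condition $I=0$ is the dominance hypothesis of the corollary from which
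\cite{ESB} deduces the result. In B(1) it is necessary whenever $\Lambda$ is
itself a DP algebra, because a height $1$ smooth $R$ maps to $\Lambda$. The
other parts are as stated in \cite{ESB}.
\end{remark}

Here is the idea. Write $R=\Lambda[[x]]/J$, and enlarge $J$ to the ideal $\fb$ of
all series that vanish at every point of $R$ with values in a DP algebra. If $A$
is a DP algebra, then so is $A[\eps]$. An element of $\fb$ therefore vanishes on
the lifted tangent vectors too, and so its partial derivatives lie in $\fb$. In
the situation of B(2) the ideal $\fb$ contains no non-zero constant, and Taylor's
formula then gives $\fb=0$. Theorem \ref{A} is the same argument with all Artin
algebras in place of the DP algebras.

The proof in \cite{ESB}, the only earlier one we know in this generality, passes
to a limit to obtain vector fields, shows that they form a foliation, and
integrates this to a group action. For Theorem \ref{B} the theory is then redone
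with divided power derivations on completed divided power envelopes, which are
not noetherian, and the result is descended to $R$. Working with $\fb$ removes
all of these steps. That replacement is our contribution; the lemmas around it
are classical in substance and are credited where they occur.

The argument applies to any class of deformations within which tangent vectors
can be lifted. This also shortens the passage to Calabi-Yau varieties. We write
$h^{ij}=\dim H^j(X,\Omega^i_X)$ and, in characteristic $p$, we write $W=W(k)$ and
$b_n$ for the rank of $H^n_\crys(X/W)$.

\begin{Theorem}\label{C}
Let $k$ be perfect, and let $X$ be smooth and proper over $k$, of pure dimension
$n$, with $\omega_X$ trivial. Let $R$ be a hull for its deformations over
$\Lambda$, and put $h=\sum_{i+j=n}h^{ij}$.
\begin{enumerate}
\item If $\ch k=0$ and $\Lambda=k$, then $R$ is smooth.
\item If $\ch k=p>0$, $\Lambda=k$ and $\dim H^n_\DR(X/k)=h$, then $R$ is height
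$1$ smooth.
\item If $\ch k=p>0$, $\Lambda=W$, $b_n=h$, and $X$ has a formal lifting over
some $\Lambda_1\in\hC_W$ with $W\to\Lambda_1$ injective, then $R$ is smooth.
\end{enumerate}
\end{Theorem}

\begin{remark}
In \cite{ESB} the lifting in the third part has to be slightly ramified, and in
the related theorem of Schr\"oer \cite{Schr} it has to be over $W$. Brantner and
Taelman \cite[Thm.~A]{BT} need no lifting at all, provided that the Hodge to de
Rham spectral sequence degenerates and crystalline cohomology is torsion free.
Zou \cite[Cor.~B]{Zou} needs these two conditions only in degrees $n+1$ and $n$
respectively. Their proofs use derived deformation theory, and we do not recover
their results. Following Schr\"oer, they detect the equations of $R$ on
truncated divided power polynomial rings, as does Takamatsu in constructing
liftings \cite[\S3]{Tak}. Here the only construction is $A\mapsto A[\eps]$.
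\end{remark}

The proofs of Theorems \ref{A} and \ref{B} follow Proposition \ref{key}, and
that of Theorem \ref{C} follows Proposition \ref{CY}. We do not discuss the
global supplement \cite[Thm.~D]{ESB}.

\section{Differential ideals}

Put $P=\Lambda[[x_1,\dots,x_d]]$ and $\partial_i=\partial/\partial x_i$. An ideal
$\fb$ of $P$ is \emph{differential} if $\partial_i\fb\subset\fb$ for all $i$. We
use multi-index notation. Since $P$ is complete, local and noetherian, all its
ideals are closed.

\begin{lemma}\label{taylor}
Let $\fb$ be a differential ideal and $I=\fb\cap\Lambda$. If $\Lambda/I$ is
torsion free, then $\fb=IP$.
\end{lemma}

\begin{proof}
Define operators $D_\alpha$ on $P$ by $f(x+y)=\sum_\alpha y^\alpha D_\alpha f$.
Then $\alpha!\,D_\alpha=\partial^\alpha$, the coefficient of $x^\alpha$ in $f$ is
$(D_\alpha f)(0)$, and setting $y=-x$ gives
\begin{equation}\label{const}
f(0)=\sum_\alpha(-x)^\alpha D_\alpha f .
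\end{equation}
Let $\fc$ be the ideal of those $f$ with $Nf\in\fb$ for some integer $N\geq1$.
It is stable under each $D_\alpha$, since
$N\alpha!\,D_\alpha f=\partial^\alpha(Nf)$. Also $\fc\cap\Lambda=I$, since
$\Lambda/I$ is torsion free. As $\fc$ is closed, \eqref{const} shows that
$f(0)\in I$ for every $f\in\fc$. Applied to the $D_\alpha f$, this puts every
coefficient of $f$ in $I$. As $I$ is finitely generated, we get
$\fb\subset\fc\subset IP\subset\fb$.
\end{proof}

\begin{lemma}\label{cartier}
If $p\Lambda=0$, then every differential ideal $\fb$ is generated by finitely
many elements of $\Lambda[[x_1^p,\dots,x_d^p]]$.
\end{lemma}

\begin{proof}
Write $f\in\fb$ as $\sum x^\alpha g_\alpha$, with $0\le\alpha_i<p$ and
$g_\alpha\in\Lambda[[x_1^p,\dots,x_d^p]]$. The $\partial_i$ kill the $g_\alpha$.
So $\partial^\alpha f$ equals $\alpha!\,g_\alpha$ plus a $P$-linear combination
of the $g_\beta$ with $|\beta|>|\alpha|$. Since $\alpha!$ is a unit, descending
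induction on $|\alpha|$ gives $g_\alpha\in\fb$. Thus such elements generate
$\fb$, and finitely many suffice because $P$ is noetherian.
\end{proof}

\begin{remark}
Formula \eqref{const} is the device behind the lemma of Zariski, Lipman and
Nagata \cite[Thm.~30.1]{Mat}. For $\Q$-algebras and one variable, Lemma
\ref{taylor} appears in a note of Schnell \cite{Schn}. Lemma \ref{cartier} is an
elementary case of Cartier descent (cf.\ \cite[Thm.~5.1]{Katz}).
\end{remark}

\section{Tangent families}

Lifting a basis of $\fm_R/(\fm_R^2+\fm_\Lambda R)$ to $R$ gives a presentation
$R=P/J$. It identifies $h_R(A)$ with the set of common zeros of $J$ among the
$d$-tuples of elements of $\fm_A$. In particular $h_R(k[\eps])$ consists of all
the $\eps v$ with $v\in k^d$. Smoothness of $\xi$, applied to $A\to k$, shows
that $h_R(A)\to F(A)$ is onto.

\begin{definition}
A \emph{tangent family} is a non-empty class $\cT$ of pairs $(A,\eta)$, with
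$A\in C_\Lambda$ and $\eta\in F(A)$, that has the following property. For each
$(A,\eta)\in\cT$ and each $\tau\in F(k[\eps])$ there is a pair
$(A[\eps],\eta')\in\cT$ such that $\eta'$ maps to $(\eta,\tau)$.

A \emph{$\cT$-point} is a point $a\in h_R(A)$ with $(A,\xi(a))\in\cT$. We put
\[
\fb_\cT=\{f\in P: f(a)=0\text{ for all $\cT$-points }a\},\qquad
I_\cT=\bigcap_{(A,\eta)\in\cT}\ker(\Lambda\to A).
\]
\end{definition}

\begin{proposition}\label{key}
For a tangent family $\cT$, the ideal $\fb_\cT$ is differential, contains $J$,
and meets $\Lambda$ in $I_\cT$. In particular, if $\Lambda$ is torsion free and
$I_\cT=0$, then $R$ is smooth.
\end{proposition}

\begin{proof}
Clearly $J\subset\fb_\cT$. Every member of $\cT$ comes from a $\cT$-point, so
$\fb_\cT\cap\Lambda=I_\cT$.

Let $f\in\fb_\cT$, let $a\in h_R(A)$ be a $\cT$-point, and let $e_1,\dots,e_d$ be
the standard basis of $k^d$. For each $j$ choose $(A[\eps],\eta_j)\in\cT$ with
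$\eta_j$ mapping to $(\xi(a),\xi(\eps e_j))$. Smoothness of $\xi$, applied to
$A[\eps]\to A$, gives $w_j=(w_{j1},\dots,w_{jd})\in A^d$ such that
$a+\eps w_j\in h_R(A[\eps])$ and $\xi(a+\eps w_j)=\eta_j$. Since $\xi$ is
injective on $k[\eps]$, the vector $w_j$ reduces to $e_j$ modulo $\fm_A$. So the
matrix $(w_{ji})$ is invertible. But $a+\eps w_j$ is again a $\cT$-point, whence
\[
0=f(a+\eps w_j)=f(a)+\eps\sum_i w_{ji}\,(\partial_if)(a)\qquad(1\le j\le d).
\]
Therefore $(\partial_if)(a)=0$ for all $i$. As $a$ was arbitrary,
$\partial_if\in\fb_\cT$.

Under the last hypotheses Lemma \ref{taylor} gives $\fb_\cT=0$, and so $J=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By assumption the class $\cT$ of all pairs $(A,\eta)$ is a tangent family. The
maps $R\to R/\fm_R^N$ are $\cT$-points, so $\fb_\cT=J$. Hence $J$ is
differential, and (1) follows from Lemma \ref{taylor}.

In (3), every $\Lambda_1/\fm_{\Lambda_1}^N$ occurs in $\cT$. So
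$I_\cT\subset\ker(\Lambda\to\Lambda_1)=0$, and Proposition \ref{key} applies.

The first assertion of (2) is Lemma \ref{cartier}, since $J\subset\fm_P$. If $k$
is perfect, it follows that $J=(u_1^p,\dots,u_r^p)$ for some $u_i\in P$. Let
$\fp$ be a prime minimal over $J$; it contains the $u_i$. If $R$ is reduced at
$\fp$, then $\fp P_\fp=JP_\fp\subset\fp^2P_\fp$. By Nakayama's lemma
$\fp P_\fp=0$, and $J=0$ because $P$ is a domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Divided powers $\gamma_m$ on $\fm_A$ extend to the maximal ideal of $A[\eps]$ by
the standard formula \cite{Stacks}
\[
\gamma_m(a+b\eps)=\gamma_m(a)+\gamma_{m-1}(a)\,b\eps
\qquad(a\in\fm_A,\ b\in A,\ m\geq 1).
\]
So the pairs $(A,\eta)$ with $A$ a DP algebra form a tangent family $\cT$; it is
non-empty because $k$ is a DP algebra. If $F(\Lambda_1)\neq\emptyset$, then every
DP algebra that receives a map from $\Lambda_1$ occurs in $\cT$. If moreover
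$\Lambda\to\Lambda_1$ is slightly ramified, this gives $I_\cT=0$. Now (2) follows
from Proposition \ref{key}.

In (1) we have $I=I_\cT$, and only the isomorphism remains to be proved. In a DP
algebra $a^p=p!\,\gamma_p(a)=0$ for all $a\in\fm_A$, so
\[
IP+(x_1^p,\dots,x_d^p)\ \subset\ J+IP+\fm_P^{(p)}\ \subset\ \fb_\cT .
\]
By Lemma \ref{cartier}, $\fb_\cT$ is generated by series that are constant modulo
$(x_1^p,\dots,x_d^p)$. Those constants lie in $\fb_\cT\cap\Lambda=I$. Hence the
three ideals are equal, as required.
\end{proof}

\begin{remark}
In B(2) an injective map $\Lambda\to\Lambda_1$ would not suffice. Take
$\Lambda=\mathbb Z_p$, $R=\Lambda_1=\mathbb Z_p[[x]]/(x^p-p)$ and $F=h_R$. A
point $a$ in a DP algebra $A$ satisfies $p=p!\,\gamma_p(a)\in p\fm_A$, so $pA=0$.
Every $a+b\eps$ is then a point. Thus $F$ has the divided power tangent lifting
property, although $R$ is not smooth.
\end{remark}

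\section{Calabi-Yau varieties}

Let $X$ and $h$ be as in Theorem \ref{C}, and let $F$ be the deformation functor
of $X$. Write $\ell$ for length over $\Lambda$. We call a deformation $Y$ of $X$
over $A\in C_\Lambda$ \emph{full} if
\[
\ell\bigl(H^n_\DR(Y/A)\bigr)\ \geq\ h\,\ell(A).
\]
We shall show that the full deformations form a tangent family. The first lemma
is Deligne's count of lengths \cite[proof of Thm.~5.5]{Del}, which \cite{ESB} and
\cite{Schr} also use. The second is the first order case of the crystalline
Poincar\'e lemma.

\begin{lemma}\label{length}
If $Y/A$ is full, then $H^1(Y,T_{Y/A})\to H^1(X,T_X)$ is onto.
\end{lemma}

\begin{proof}
We may assume $n\geq1$. Let $r^{ij}\le h^{ij}$ be the dimension of the image of
$H^j(Y,\Omega^i_{Y/A})$ in $H^j(X,\Omega^i_X)$. By flatness,
$\fm_A\Omega^i_{Y/A}$ is a successive extension of $\ell(A)-1$ copies of
$\Omega^i_X$. Together with the Hodge to de Rham spectral sequence this gives
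\[
h\,\ell(A)\ \le\ \sum_{i+j=n}\ell\bigl(H^j(Y,\Omega^i_{Y/A})\bigr)
\ \le\ h\,(\ell(A)-1)+\sum_{i+j=n}r^{ij}.
\]
So $r^{ij}=h^{ij}$ whenever $i+j=n$. By the case $i=n$, a generator of $\omega_X$
lifts to $Y$. Contraction with the lift identifies $T_{Y/A}$ with
$\Omega^{n-1}_{Y/A}$, and the case $i=n-1$ is then the assertion.
\end{proof}

\begin{lemma}\label{poincare}
If $Y/A$ is full, then so is every lifting $Y'$ of $Y$ to $A[\eps]$.
\end{lemma}

\begin{proof}
Put $\Omega=\Omega^\bullet_{Y/A}$ and $\Omega'=\Omega^\bullet_{Y'/A[\eps]}$. Let
$E$ be the quotient of $\Omega^\bullet_{Y'/A}$ by the ideal generated by the
closed form $\eps\,d\eps$. Killing $d\eps$ and then $\eps$ gives surjections of
complexes $E\to\Omega'\to\Omega$. On an affine open set $Y'$ is the trivial
deformation of $Y$, by smoothness, and there
$E=\Omega\oplus\eps\Omega\oplus(d\eps\wedge\Omega)$. The last two summands form
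an acyclic complex: if $\eps\alpha+d\eps\wedge\beta$ is closed, then
$\alpha=d\beta$ and the form equals $d(\eps\beta)$. So $E\to\Omega$ is a
quasi-isomorphism, and $H^q_\DR(Y'/A[\eps])\to H^q_\DR(Y/A)$ is onto for all $q$.
The long exact sequence of
$0\to\Omega\xrightarrow{\eps}\Omega'\to\Omega\to0$ now shows that
$H^n_\DR(Y'/A[\eps])$ has twice the length of $H^n_\DR(Y/A)$. Since
$\ell(A[\eps])=2\ell(A)$, the lemma follows.
\end{proof}

\begin{proposition}\label{CY}
The class $\cT$ of full deformations of $X$ is a tangent family if it is
non-empty.
\end{proposition}

\begin{proof}
The liftings of $Y/A$ to $A[\eps]$ are classified by $H^1(Y,T_{Y/A})$, compatibly
with reduction to $k$. Apply Lemmas \ref{length} and \ref{poincare}.
\end{proof}

In mixed characteristic we use the comparison theorem of Berthelot and Ogus
\cite[2.4, 2.5]{BO}. Let $V$ be a complete discrete valuation ring of mixed
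characteristic, with fraction field $K$ and perfect residue field $k'$. Let
$\mathcal Z$ be a smooth and proper formal $V$-scheme with special fibre $Z$.
The theorem states that
\begin{equation}\label{BO}
H^n_\DR(\mathcal Z/V)\otimes_VK\cong H^n_\crys(Z/W(k'))\otimes_{W(k')}K .
\end{equation}

\begin{proof}[Proof of Theorem \ref{C}]
In (1) the variety $X/k$ is itself full, because its Hodge to de Rham spectral
sequence degenerates \cite[Cor.~2.7]{DI}. In (2) it is full by assumption. In
both cases $\cT$ is a tangent family with $I_\cT=0$. Proposition \ref{key} gives
(1). In (2) it shows that $\fb_\cT$ is a proper differential ideal, so that
$J\subset\fb_\cT\subset(x_1^p,\dots,x_d^p)$ by Lemma \ref{cartier}.

For (3), let $S$ be the quotient of $\Lambda_1$ by a prime maximal among those
not containing $p$. Then $K=S[1/p]$ is a field, so the noetherian local domain
$S$ has dimension $1$. Being complete, $S$ is therefore finite and free over $W$,
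say of rank $r$. Its normalisation $V$ is a complete discrete valuation ring,
finite over $W$, and $V/S$ is killed by a power of $p$.

Let $\cY$ be the induced formal lifting of $X$ over $S$, and consider the
finitely generated $W$-module $M=H^n_\DR(\cY/S)$. Then
$M[1/p]=H^n_\DR(\cY_V/V)[1/p]$. By \eqref{BO} this has dimension $b_n=h$ over
$K$, since $b_n$ is unchanged by a finite extension of $k$. So $M$ has rank $rh$
over $W$.

For $m\geq1$ let $Y_m$ be the reduction of $\cY$ to $A_m=S/p^mS$. The long exact
sequence of multiplication by $p^m$ on $\Omega^\bullet_{\cY/S}$ embeds $M/p^mM$
in $H^n_\DR(Y_m/A_m)$. Hence
\[
\ell\bigl(H^n_\DR(Y_m/A_m)\bigr)\ \geq\ mrh\ =\ h\,\ell(A_m),
\]
and every $Y_m$ is full. Thus $\cT$ is a tangent family and
$I_\cT\subset\ker(W\to S)=0$. By Proposition \ref{key}, $R$ is smooth.
\end{proof}

\begin{remark}
For a slightly ramified lifting, with divided powers compatible with those on
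$pW$, one can replace \eqref{BO} by the base change theorem used in \cite{ESB}.
For a deformation $Y$ over a DP algebra $A$, that theorem identifies
$R\Gamma_\DR(Y/A)$ with $R\Gamma_\crys(X/W)\otimes^L_WA$
\cite[Cor.~V.3.5.7]{Ber}. This complex has $A^{b_n}[-n]$ as a direct summand.
So every such $Y$ is full, and again $I_\cT=0$.
\end{remark}

\end{document}
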